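# The toric cup product formula by counting poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilten and Turo gave a combinatorial formula for the cup product $H^1(X,T_X)\times H^1(X,T_X)\to H^2(X,T_X)$ on a complete $\mathbb Q$-factorial toric variety. We give a half-page proof. The product of two basic classes is a cocycle of monomials times one global vector field, and the formula is read off from the poles of the monomial. The only cohomological input is the vanishing of the higher cohomology of $\mathcal O_X$. The same argument works in all positive degrees, in every characteristic, and for every complete fan.

## 1. Introduction

### Previous results

The higher cohomology of the tangent sheaf of a smooth complete toric variety is a sum of cohomology groups of simplicial complexes $V_{\rho,u}$, indexed by a ray and a character. This is due to Ilten [Il] for $H^1$ and to Ilten and Turo [IT] in general, building on Jaczewski [Ja]. The main theorem of [IT] expresses the cup product in these terms, for $\mathbb Q$-factorial varieties in characteristic different from 2 and 3. It implies that smooth complete toric varieties can have obstructed deformations. We know of two proofs.

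1. **Ilten and Turo** [IT, Theorem 4.3] antisymmetrize the Čech product over $S_3$ and split the result into two parts. They lift each part through the Euler sequence. To prove that the lifts are regular, they reduce to indicator functions of connected components and argue by cases (their Lemma 4.2). The vanishing statement then comes from their decomposition of $H^2(X,T_X)$.

2. **Ilten and Robins** [IR], in characteristic zero, lift the Lie bracket to the middle term $\bigoplus_\rho\mathcal O(D_\rho)$ of the Euler sequence. They construct a combinatorial deformation functor using Baker–Campbell–Hausdorff products. This gives obstruction formulas of every order [IR, Theorem 5.3.4], from which the cup product formula is recovered.

Felten, Petracci and Robins [FPR] apply the formula in characteristic different from 2, and give an obstructed threefold of Picard rank three.

### What is new

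The main contribution is the proof in §3. Instead of splitting the bracket into two parts and lifting them, we factor it as

$$(\text{a cocycle of rational functions})\cdot(\text{a global vector field}).$$

A two-sentence lemma locates the poles of the first factor. If it has no poles, it is a coboundary because $H^2(X,\mathcal O_X)=0$. This is the vanishing statement. If it has poles along only one divisor, the identity $df\cup df'=d(f\cup df')$ gives the formula.

This one lemma replaces both the lifting step and the determination of which summands of $H^2(X,T_X)$ vanish. The proof does not use the exactness of the Euler sequence, a Lie structure on its middle term, the decomposition of $H^2(X,T_X)$, or connected components.

The proof also gives Theorem 2, a formula without denominators in all positive degrees and for all complete fans, which we have not found in the literature. We do not address the higher-order obstructions of [IR].

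Section 4 is not used in the proof. It reproves the decomposition of $H^i(X,T_X)$ and the existence of an obstructed threefold, so that nothing here depends on [IT] or [IR].

## 2. Definitions and statement

Let $X$ be the toric variety of a complete fan $\Sigma$ over an algebraically closed field $\Bbbk$. Let $M$ be its character lattice and $N$ the dual lattice. We identify a ray $\rho$ with its primitive generator, so the monomial $\chi^m$ has order $\rho(m)$ along the invariant divisor $D_\rho$. Let $\partial_\rho$ be the global vector field given by $\partial_\rho\chi^m=\rho(m)\chi^m$. These vector fields commute.

We use two standard facts.

**(A)** $H^i(X,\mathcal O_X)=0$ for $i>0$. This is Demazure vanishing; see [Da, §7] or [CLS, Theorem 9.2.3].

**(B)** The rule $h\mapsto h\partial_\rho$ maps $\mathcal O(D_\rho)$ to $T_X$.

To check (B) on an affine chart $U_\sigma$, let $\chi^m$ be a section of $\mathcal O(D_\rho)$ and let $\chi^v$ be regular. Then $\chi^m\partial_\rho\chi^v=\rho(v)\chi^{m+v}$. The monomial $\chi^{m+v}$ can have a pole only if $\rho(v)=0$, and then its coefficient vanishes.

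### Cochains

We compute sheaf cohomology with the cover by the charts $U_\sigma$ of the maximal cones, using all ordered tuples of indices. The product on $H^\bullet(X,T_X)$ is defined on cocycles of degrees $i$ and $j$ by

$$[\xi,\xi']_{\sigma_0\dots\sigma_{i+j}}=[\xi_{\sigma_0\dots\sigma_i},\,\xi'_{\sigma_i\dots\sigma_{i+j}}].$$

For $i=j=1$ this is the cup product of [IT, §2.2].

Let $C^p$ be the space of $\Bbbk$-valued functions on $(p+1)$-tuples of maximal cones. It carries the usual Čech differential and product:

$$(da)_{\sigma_0\dots\sigma_{p+1}}=\sum_k(-1)^k a_{\sigma_0\dots\widehat{\sigma_k}\dots\sigma_{p+1}},\qquad (a\cup b)_{\sigma_0\dots\sigma_{p+q}}=a_{\sigma_0\dots\sigma_p}\,b_{\sigma_p\dots\sigma_{p+q}}.$$

They satisfy $d(a\cup b)=da\cup b+(-1)^p a\cup db$.

### The complexes $V_{\rho,u}$

The following is the standard construction of [CLS, §9.1]. Suppose $\rho(u)=-1$. The vertices of the simplicial complex $V_{\rho,u}$ are the rays $\epsilon\ne\rho$ with $\epsilon(u)<0$. A set of vertices is a face if it lies in a cone of $\Sigma$.

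Each maximal cone determines a simplex of $V_{\rho,u}$, possibly empty. These simplices cover $V_{\rho,u}$, and their nonempty intersections are simplices. So their Čech complex computes $H^\bullet(V_{\rho,u},\Bbbk)$ [Go, II.5.2].

This Čech complex is the quotient of $C^\bullet$ obtained by restricting to the tuples of cones that share a vertex of $V_{\rho,u}$. We say that $a\in C^p$ *vanishes on* $V_{\rho,u}$, or *is a cocycle on* $V_{\rho,u}$, if its restriction has that property.

The monomial $\chi^u$ is a section of $\mathcal O(D_\rho)$ on $U_{\sigma_0}\cap\dots\cap U_{\sigma_p}$ exactly when $\sigma_0,\dots,\sigma_p$ share no vertex of $V_{\rho,u}$. In other words,

$$a\text{ vanishes on }V_{\rho,u}\iff a\chi^u\text{ is a cochain of }\mathcal O(D_\rho).\tag{1}$$

If $f\in C^p$ is a cocycle on $V_{\rho,u}$, then $(df)\chi^u$ is a cocycle of $\mathcal O(D_\rho)$ by (1). Using (B), we define

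$$\iota_{\rho,u}(f)=\text{the class of }-(df)\,\chi^u\partial_\rho\ \text{ in }H^{p+1}(X,T_X).\tag{2}$$

This depends only on the class of $f$ in $\widetilde H^p(V_{\rho,u},\Bbbk)$. Indeed, adding a coboundary to $f$, or a constant when $p=0$, does not change $df$. Adding a cochain that vanishes on $V_{\rho,u}$ changes the cocycle in (2) by a coboundary, by (1).

### The theorems

Fix rays $\rho,\rho'$ and characters $u,u'$ with $\rho(u)=\rho'(u')=-1$, and put $w=u+u'$. Let $f\in C^p$ and $f'\in C^q$ be cocycles on $V_{\rho,u}$ and $V_{\rho',u'}$ respectively. Put

$$\xi=\iota_{\rho,u}(f),\qquad \xi'=\iota_{\rho',u'}(f').$$

Conditions such as $\rho(u')=0$ refer to equality in $\mathbb Z$.

**Theorem 1 (Ilten–Turo).** *Let $p=q=0$ and $\operatorname{char}\Bbbk\neq2$.*

*(a) The product $[\xi,\xi']\in H^2(X,T_X)$ is zero unless $\rho(u')=0$ or $\rho'(u)=0$.*

*(b) If $\rho(u')=0$, then*

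$$g_{\sigma\tau}=\frac{\rho'(u)}2\,\bigl(f_\sigma f'_\tau-f_\tau f'_\sigma\bigr)$$

*is a cocycle on $V_{\rho,w}$, and $[\xi,\xi']=\iota_{\rho,w}(g)$. If $\rho'(u)=0$, then $[\xi,\xi']$ is given by the same formula with $(\rho,u,f)$ and $(\rho',u',f')$ exchanged.*

**Theorem 2.** *Let $p,q\ge0$ and the characteristic be arbitrary. Then*

$$[\xi,\xi']=\begin{cases}\iota_{\rho,w}\bigl(\rho'(u)\,f\cup df'\bigr)&\text{if }\rho(u')=0,\\ \iota_{\rho',w}\bigl(-\rho(u')\,f\cup df'\bigr)&\text{if }\rho'(u)=0,\\ 0&\text{otherwise.}\end{cases}$$

*In the first two cases the argument of $\iota$ is a cocycle on $V_{\rho,w}$ and on $V_{\rho',w}$, respectively.*

**Comparison with the notation of [IT].** That paper uses the one-skeleton $\Gamma_{\rho,u}$ of $V_{\rho,u}$ for $\widetilde H^0$, and the two-skeleton $K_{\rho,u}$ for $H^1$. This changes neither those groups nor the Čech complexes. Its clause "$g_{\sigma\tau}=0$ if $K_{\rho,w}\cap\sigma\cap\tau=\emptyset$" is our restriction to $V_{\rho,w}$. It also sets $f_\sigma=0$ when $\sigma$ misses $\Gamma_{\rho,u}$, whereas we allow any value.

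The minus sign in (2) makes Theorem 1 agree with the formula printed in [IT]. The proof in the arXiv version of [IT] uses $+df$ instead. With that normalization $g$ must be replaced by $-g$: in the notation of that proof, $d\tilde g$ corresponds to $\kappa$ rather than $-\kappa$. This overall sign affects no vanishing statement, and we claim no priority for noticing it.

## 3. The proof

**Lemma.** *Let $\rho\neq\rho'$, and let $s\in\Bbbk\chi^w$ be a section of $\mathcal O(D_\rho+D_{\rho'})$ on an open set. On that set, $s$ has no pole along $D_\rho$ unless $\rho(u')=0$, and no pole along $D_{\rho'}$ unless $\rho'(u)=0$.*

*Proof.* Any pole of $s$ is simple. The orders of $\chi^w$ along $D_\rho$ and $D_{\rho'}$ are $\rho(u')-1$ and $\rho'(u)-1$. ∎

**Proof of Theorem 2.** We have $[\chi^u\partial_\rho,\chi^{u'}\partial_{\rho'}]=\chi^w\delta$, where

$$\delta=\rho(u')\,\partial_{\rho'}-\rho'(u)\,\partial_\rho$$

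is a global vector field. Hence $[\xi,\xi']$ is represented by $c\,\delta$, where

$$c=\bigl((df)\chi^u\bigr)\cup\bigl((df')\chi^{u'}\bigr)=d(f\cup df')\,\chi^w.\tag{3}$$

The first expression shows that $c$ is a cocycle of $\mathcal O(D_\rho+D_{\rho'})$.

If $\rho=\rho'$, then $\rho(u')=\rho'(u)=-1$ and $\delta=0$, as required. If $\rho(u')=\rho'(u)=0$, then again $\delta=0$, and both arguments of $\iota$ are zero. In the remaining cases we apply the Lemma to the entries of $c$.

*Suppose $\rho(u')\ne0$ and $\rho'(u)\neq0$.* Then $c$ has no poles, so it is a cocycle of $\mathcal O_X$. By (A), $c=db$ for a cochain $b$ of $\mathcal O_X$. Thus $c\,\delta=d(b\,\delta)$ is a coboundary.

*Suppose $\rho(u')=0$ and $\rho'(u)\ne0$.* Then $\rho(w)=-1$, and $c$ is a cocycle of $\mathcal O(D_\rho)$. By (3) and (1), $f\cup df'$ is a cocycle on $V_{\rho,w}$. Moreover,

$$c\,\delta=-d\bigl(\rho'(u)\,f\cup df'\bigr)\,\chi^w\partial_\rho,$$

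which represents $\iota_{\rho,w}\bigl(\rho'(u)f\cup df'\bigr)$ by definition (2).

The case $\rho'(u)=0$, $\rho(u')\ne0$ is the same, with $\delta=\rho(u')\partial_{\rho'}$. ∎

**Proof of Theorem 1.** Part (a) is contained in Theorem 2. For (b), let $\rho(u')=0$. We may assume $\rho'(u)\neq0$, since otherwise both sides vanish. We have the identity

$$2(f\cup df')_{\sigma\tau}=2f_\sigma(f'_\tau-f'_\sigma)=(f_\sigma f'_\tau-f_\tau f'_\sigma)+(f_\tau f'_\tau-f_\sigma f'_\sigma)-(df)_{\sigma\tau}(df')_{\sigma\tau}.$$

The second term on the right is a coboundary. The third, multiplied by $\chi^w$, is a product of sections of $\mathcal O(D_\rho)$ and $\mathcal O(D_{\rho'})$. By the Lemma it is a section of $\mathcal O(D_\rho)$, so by (1) the third term vanishes on $V_{\rho,w}$.

Hence, on $V_{\rho,w}$, the cochain $g$ differs from the cocycle $\rho'(u)\,f\cup df'$ by a coboundary, and Theorem 2 gives the claim. If instead $\rho'(u)=0$, use the same identity on $V_{\rho',w}$ and multiply by $-\rho(u')/2$. ∎

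## 4. Complements

### 4.1. The decomposition of $H^i(X,T_X)$

The theorems hold whether or not the maps $\iota_{\rho,u}$ decompose the cohomology of $T_X$. For completeness we prove the known decomposition [IT, Proposition 3.1]. The same observation about poles explains why only characters with $\rho(u)=-1$ occur.

**Proposition 3.** *Suppose that the rays of each cone are linearly independent in $N\otimes\Bbbk$. This holds if $X$ is smooth, or if $X$ is $\mathbb Q$-factorial and $\operatorname{char}\Bbbk=0$. Then for $p\ge0$ the maps $\iota_{\rho,u}$ give an isomorphism*

$$\bigoplus_\rho\ \bigoplus_{\rho(u)=-1}\widetilde H^p(V_{\rho,u},\Bbbk)\ \xrightarrow{\ \sim\ }\ H^{p+1}(X,T_X).$$

*Proof.* Let $R$ be the space of linear relations among the rays in $N\otimes\Bbbk$. We use the Euler sequence

$$0\to R\otimes\mathcal O_X\to\bigoplus_\rho\mathcal O(D_\rho)\to T_X\to0,\qquad (h_\rho)\mapsto\sum_\rho h_\rho\partial_\rho.$$

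Over $\mathbb C$ this is the dual form of [CLS, Theorem 8.1.6]. We check exactness under our hypothesis on the chart $U_\sigma$ of a maximal cone.

The rays of $\sigma$ form a basis of $N\otimes\Bbbk$. So every vector field on the torus is uniquely $\sum_{\rho\subset\sigma}h_\rho\partial_\rho$ with $h_\rho\in\Bbbk[M]$. For a ray $\epsilon\subset\sigma$, the chart $U_\epsilon$ is the product of a torus and an affine line with coordinate $t$, and $\partial_\epsilon=t\,\partial/\partial t$. The field $t^{-1}\partial_\epsilon$, together with the $\partial_\rho$ for the other rays of $\sigma$, is a frame on $U_\epsilon$. By normality, the vector field is therefore regular on $U_\sigma$ exactly when each $h_\rho$ is a section of $\mathcal O(D_\rho)$. This proves surjectivity.

Now take an element $(h_\rho)$ of the kernel over $U_\sigma$. The $h_\rho$ with $\rho\not\subset\sigma$ are regular, and the others are constant linear combinations of them. So the kernel is $R\otimes\mathcal O_X$.

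By (A), we obtain $\bigoplus_\rho H^{p+1}(X,\mathcal O(D_\rho))\cong H^{p+1}(X,T_X)$. Consider the degree $u$ part of the Čech complex of $\mathcal O(D_\rho)$.

- If $\rho(u)\ne-1$, then $\chi^u$ does not have a simple pole along $D_\rho$. So this complex equals the degree $u$ part of the Čech complex of $\mathcal O_X$, which has no higher cohomology by (A).
- If $\rho(u)=-1$, then by (1) it is the kernel of the restriction of $C^\bullet$ to $V_{\rho,u}$. The complex $C^\bullet$ has the cohomology of a point. So the connecting map $f\mapsto(df)\chi^u$ gives an isomorphism $\widetilde H^p(V_{\rho,u},\Bbbk)\cong H^{p+1}(X,\mathcal O(D_\rho))_u$. ∎

**Remark.** In characteristic $\ell>0$, the decomposition can fail for a $\mathbb Q$-factorial variety. This is why we stated the theorems using the maps $\iota_{\rho,u}$.

For an example, take the complete fan in $\mathbb Z^2$ with rays

$$\epsilon_0=(1,-1),\quad\epsilon_1=(1,0),\quad\epsilon_2=(1,\ell),\quad\epsilon_3=(1,\ell+1),\quad\epsilon_4=(-1,0),$$

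and let $u=(-1,0)$. Let $f$ be the indicator function of the maximal cones containing $\epsilon_0$, and let $e$ be that of the single cone $\sigma=\langle\epsilon_1,\epsilon_2\rangle$. Then $f$ and $f+e$ are nonconstant cocycles on $V_{\epsilon_1,u}$ and $V_{\epsilon_2,u}$ respectively.

In characteristic $\ell$ we have $\partial_{\epsilon_1}=\partial_{\epsilon_2}$. So $\chi^u\partial_{\epsilon_1}$ is regular on $U_{\epsilon_1}$ and $U_{\epsilon_2}$ by (B), and hence on $U_\sigma$ by normality. Therefore $\iota_{\epsilon_1,u}(f)=\iota_{\epsilon_2,u}(f+e)$, and the map of Proposition 3 is not injective. Theorems 1 and 2 are unaffected.

### 4.2. An obstructed threefold

We recover [IT, Corollary 6.1], in every characteristic, using the threefold of [FPR, §5].

**Corollary 4.** *There is a smooth complete toric threefold over $\Bbbk$ with obstructed deformations.*

*Proof.* Take the six rays in the table. The maximal cones $\sigma_{ijk}$ contain one ray from each of the pairs $\{\rho_1,\rho_3\}$, $\{\rho_2,\rho_4\}$ and $\{\rho_5,\rho_6\}$. The variety is a $\mathbb P^1$-bundle over the Hirzebruch surface $\mathbb F_2$. The table also lists the values of three characters on the rays.

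| | $\rho_1$ | $\rho_2$ | $\rho_3$ | $\rho_4$ | $\rho_5$ | $\rho_6$ |
|---|---|---|---|---|---|---|
| generator | $(1,0,0)$ | $(0,1,0)$ | $(-1,2,-2)$ | $(0,-1,3)$ | $(0,0,1)$ | $(0,0,-1)$ |
| $u=(0,-1,-1)$ | $0$ | $-1$ | $0$ | $-2$ | $-1$ | $1$ |
| $u'=(-1,-1,0)$ | $-1$ | $-1$ | $-1$ | $1$ | $0$ | $0$ |
| $w=u+u'$ | $-1$ | $-2$ | $-1$ | $-1$ | $-1$ | $1$ |

Put $\rho=\rho_5$ and $\rho'=\rho_2$, so that $\rho(u')=0$ and $\rho'(u)=-1$. The complex $V_{\rho,u}$ consists of the two points $\rho_2,\rho_4$, and $V_{\rho',u'}$ consists of the two points $\rho_1,\rho_3$. The complex $V_{\rho,w}$ is the cycle $\rho_1\rho_2\rho_3\rho_4$.

Let $f$ and $f'$ be the indicator functions of the maximal cones containing $\rho_2$ and $\rho_1$, respectively. They are cocycles on $V_{\rho,u}$ and $V_{\rho',u'}$. In the cyclic sequence

$$\sigma_{345},\ \sigma_{235},\ \sigma_{125},\ \sigma_{145},$$

consecutive cones share a vertex of $V_{\rho,w}$, and $(f,f')$ takes the values $(0,0),(1,0),(1,1),(0,1)$. The sum of $(f\cup df')_{\sigma\tau}=f_\sigma(f'_\tau-f'_\sigma)$ over consecutive pairs is $1$, while the corresponding sum for a coboundary is $0$. By Theorem 2 and Proposition 3, $[\xi,\xi']\ne0$.

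Finally, we recall why this is an obstruction. Suppose the first-order deformation $s\xi+t\xi'$ extended to $\Bbbk[s,t]/(s^2,t^2)$. The extension would be trivial on the smooth affine charts. Its gluing maps could then be written

$$\phi_{\sigma\tau}=(1+t\xi'_{\sigma\tau})(1+s\xi_{\sigma\tau})+st\,\zeta_{\sigma\tau}$$

with vector fields $\zeta_{\sigma\tau}$. The coefficient of $st$ in $\phi_{\sigma\tau}\phi_{\tau\gamma}=\phi_{\sigma\gamma}$ gives $[\xi_{\sigma\tau},\xi'_{\tau\gamma}]=-(d\zeta)_{\sigma\tau\gamma}$. This contradicts $[\xi,\xi']\neq0$. ∎
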